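# Toroidal compactifications of PEL moduli stacks over ℤ without normalization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stroh compactified the moduli stack of principally polarized abelian schemes with parahoric level structure. Later generalizations treat normal integral models. We compactify PEL moduli stacks themselves, over ℤ, for arbitrary polarization degree, endomorphisms and level structure. These stacks need not be normal, reduced or flat. For level structures given by subgroups and torsion points, the compactification is étale locally a product with a toric variety, and it can be chosen to have only the singularities of the interior.

## 1. Introduction

### 1.1. Known results

Faltings and Chai [FC] constructed toroidal compactifications of $\mathcal A_g$ over ℤ. Stroh [St] did so for the stack of isotropic flags in $A[p]$. His proof uses the normality of that stack. He left open the case of primes dividing the degree of the polarization or the discriminant of the endomorphism ring.

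The strongest later results allow arbitrary ramification and level. They are due to Lan for PEL type [La2, La3], to Madapusi for Hodge type [Ma], and to Wu and Mao–Wu for abelian type [Wu, MW]. All of them compactify **normal flat models**, in general defined by normalization. Normalization changes a moduli problem at bad primes: it removes nilpotents and separates components that meet. The modular PEL compactifications of [La1, KKN] are constructed only at good primes.

There are two main results without normalization. In genus one there is a complete theory for the usual level structures [KM, Co, AOV, Če]. Olsson [Ol] compactified the stack $\mathcal A_{g,d}$ of abelian schemes with a polarization of degree $d^2$ by an Artin stack, proper over ℤ and log smooth over $\mathbb Z[1/d]$. His construction does not treat endomorphisms or subgroup level structures.

### 1.2. The stacks

For an endomorphism $f$ of a polarized abelian scheme, put $\|f\|^2=\operatorname{tr}(f^\dagger f)$. Here $\dagger$ is the Rosati involution and the trace is taken on a Tate module.

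Let $\mathcal E(g,d,m,c)$ be the stack over ℤ of tuples $(A,\lambda,f_1,\dots,f_m)$ with $\dim A=g$, $\deg\lambda=d^2$ and $\|f_j\|^2\le c$. When $m=0$ we take $c=0$. This stack is finite and unramified over $\mathcal A_{g,d}$, by rigidity, the valuative criterion, and boundedness of the Hilbert polynomials of the graphs.

Fix $n\ge1$. A *datum* over a scheme $Z$ is a tuple $\Delta=(\mathcal G,e,V,(f_j))$, where:

- $\mathcal G$ is a finite locally free commutative group scheme killed by $n$;
- $e:\mathcal G\times\mathcal G\to\mu_n$ is a bilinear pairing;
- $V$ is a vector bundle;
- $f_1,\dots,f_m$ are endomorphisms of both $\mathcal G$ and $V$.

A *level problem* $\mathcal L$ is a schematic, separated, finitely presented morphism to the stack of data. So it assigns a $Z$-scheme $\mathcal L(\Delta)$ to each datum, compatibly with isomorphisms and base change. It is *proper* if each $\mathcal L(\Delta)\to Z$ is proper.

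We call $\mathcal L$ *standard* if it has an unramified morphism to a finite product of level problems of the following kinds:

1. pairs $(H,s)$, with $H\subset\mathcal G$ a finite locally free subgroup and $s$ a section of $\mathcal G/H$;
2. subbundles of $V$;
3. points of a fixed quasi-projective ℤ-scheme, such as the spectrum of the integers of a reflex field.

A **PEL stack** is a stack
$$\mathcal S=\mathcal L\big(A[n],e^\lambda,\operatorname{Lie}A,(f_j)\big)\longrightarrow\mathcal E,$$
where $\mathcal E$ is open and closed in some $\mathcal E(g,d,m,c)$ and $e^\lambda$ is the Weil pairing.

By rigidity, equations among the $f_j$ and $f_j^\dagger$ are open and closed conditions. So actions of arbitrary orders with positive involution are allowed. Chains of polarized isogenies are allowed too: take $A$ to be the product of the members of the chain.

Standard level problems include Kottwitz's determinant condition, the usual étale level structures, diagrams of subgroups of any orders, Oort–Tate generators and Drinfeld bases.

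### 1.3. The theorem

Let $\mathcal S$ be a PEL stack. Put $h=g$ if $d=1$, and $h=8g$ otherwise. There is a morphism $\mathcal S\to\mathcal A_h$, given by forgetting structure or by Zarhin's trick (§7).

Let $X$ be the Faltings–Chai compactification of $\mathcal A_h$ for a smooth fan $\Sigma$. Its completions along strata are covered by charts $\operatorname{Spec}R\to X$ with $R=R_0[[q_1,\dots,q_r]]$, recalled in §2.

**Theorem.** *The following holds for every sufficiently fine smooth fan $\Sigma$. If $d=1$ and $m=0$, it holds for every smooth fan.*

**(A)** *There is a finite type algebraic stack $\mathcal S^{\rm root}$ over $X$, with finite diagonal, whose restriction to $\mathcal A_h$ is $\mathcal S$. It is proper over ℤ if $\mathcal L$ is proper. It has the following properties.*

- *For some integer $N$ and each chart, there is a finite type $R_0$-scheme $L_0$ with an action of $\mu_N^r$ such that*
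$$\mathcal S^{\rm root}\times_X\operatorname{Spec}R\;\cong\;\big[(L_0\times_{R_0}\operatorname{Spec}R_0[[t_1,\dots,t_r]])/\mu_N^r\big],\qquad t_i^N=q_i.\tag{1}$$
- *The universal abelian scheme extends, with its endomorphisms, to a semi-abelian scheme. Its $n$-torsion extends, with its level structure, to a finite locally free group scheme.*
- *$\mathcal S$ is schematically dense in $\mathcal S^{\rm root}$, and the same holds in every fibre over ℤ.*
- *If $\mathcal S$ is reduced, normal, Cohen–Macaulay, a local complete intersection, regular, or flat over ℤ, then so is $\mathcal S^{\rm root}$.*

**(B)** *Suppose $\mathcal L$ is standard. Let $\mathcal S^{\rm tor}$ be the coarse space of $\mathcal S^{\rm root}$ relative to $X$. It is a Deligne–Mumford stack containing $\mathcal S$, and it is proper if $\mathcal L$ is. On each chart it equals $\overline\Xi\times_{R_0[q_1,\dots,q_r]}\operatorname{Spec}R$, where $\overline\Xi$ is a finite disjoint union of affine toric embeddings of torus torsors. Étale locally, the inclusion $\mathcal S\subset\mathcal S^{\rm tor}$ is*
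$$C\times\operatorname{Spec}\mathbb Z[Q^{\rm gp}]\subset C\times\operatorname{Spec}\mathbb Z[Q],$$
*with $C$ of finite type over ℤ and $Q$ a toric monoid.*

**(C)** *In case (B) there is a proper representable morphism $\mathcal S^{\rm nc}\to\mathcal S^{\rm tor}$, an isomorphism over $\mathcal S$, such that $\mathcal S\subset\mathcal S^{\rm nc}$ is étale locally $C\times\mathbb G_m^r\subset C\times\mathbb A^r$. Hence $\mathcal S^{\rm nc}$ has every smooth-local property that $\mathcal S$ has.*

The meaning of "sufficiently fine" is made precise in §3.

**What is new** is that nothing is assumed about the singularities of $\mathcal S$, and $\mathcal S$ is not modified. To my knowledge the following cases were not previously available.

- *Deep level.* The stacks of chains of subgroups of $A[p^k]$, with arbitrary prescribed orders, have proper toroidal compactifications over ℤ for all $g$ and $k$. Isotropic flags with $k=1$ are the case of [St].
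- *Ramified endomorphism rings.* The naive PEL moduli problems of [RZ], which need not be flat [Pa], have toroidal compactifications.
- *Inseparable polarizations.* The stack $\mathcal A_{g,d}$ is a flat local complete intersection over ℤ [NO]. By (C), it has a proper, flat, local complete intersection Deligne–Mumford compactification over ℤ.

The theorem does not treat Shimura varieties beyond PEL type.

### 1.4. Method and credits

After extracting $N$-th roots of the boundary equations, $A[N]$ becomes constant in the directions transverse to the boundary. The main step, Proposition 4.3, shows that the scheme of endomorphisms of bounded norm is also constant in these directions, nilpotents included. We can then define the compactification by a scheme-theoretic closure in place of a normalization.

Comparing level structures through the torsion of a 1-motive is Stroh's idea. The decomposition of a degenerating 1-motive into a constant part and a monomial part is Raynaud's [Ra]. Lemma 5.1 is a root-stack form of an extension theorem for log finite group schemes due to Kato, Zhao and Inoue; see [In]. Root stacks were used in genus one in [AOV]. A logarithmic study of homomorphism schemes, which we do not use, appears in [KKN].

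## 2. The Faltings–Chai charts

Until §7 we assume $d=1$, so $h=g$.

A *fan* is a $\mathrm{GL}_g(\mathbb Z)$-admissible decomposition of the cone of positive semidefinite symmetric bilinear forms on $\mathbb R^g$ with rational radical. Cones are relatively open. For a cone $\sigma$, let $Y=Y_\sigma$ be the quotient of $\mathbb Z^g$ on which its elements are positive definite, and put $T=\operatorname{Hom}(Y,\mathbb G_m)$.

If $\sigma$ is smooth with primitive generators $b_1,\dots,b_r$, then units $z=(z_1,\dots,z_r)$ define a homomorphism
$$z^b:Y\to T,\qquad z^b(y)(x)=\prod_i z_i^{\,b_i(y,x)}.$$

The $k$-torsion of a 1-motive $M=[Y\xrightarrow{u}\tilde G]$ is
$$M[k]=\{(y,\xi)\in Y\times\tilde G: k\xi=u(y)\}\,/\,\{(ky,u(y))\}.$$
It is a finite locally free extension of $Y/kY$ by $\tilde G[k]$.

Let $\Sigma$ be smooth. The stack $X$ is smooth and proper over ℤ, with relative normal crossings boundary. It carries a semi-abelian scheme $G$ extending the universal abelian scheme $A$. We use the following facts from [FC, III.7 and IV.5.7]; see also [St, §§1.3, 2, 3.1] and [Ma, §1.2].

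**(F1)** There are finitely many *charts* $\operatorname{Spec}R\to X$, each attached to a cone $\sigma$. Here $R=R_0[[q_1,\dots,q_r]]$, and $R_0$ is a domain smooth over ℤ. The ring $R$ is the completion of an affine étale $X$-scheme along $\operatorname{Spec}R_0$, and the $q_i$ define the boundary branches. The images of the schemes $\operatorname{Spec}R_0$ cover $X$.

By excellence, the charts are regular morphisms. They form an fpqc cover of $X$. We abbreviate $R=R_0[[q]]$, write $1/q$ for $1/(q_1\cdots q_r)$, and put $U=\operatorname{Spec}R[1/q]$.

**(F2)** There is a principally polarized 1-motive $M_0=[Y\xrightarrow{u_0}\tilde G]$ over $R_0$, where $\tilde G$ is an extension of an abelian scheme $B$ by $T$. The group $G_R$ is obtained by Mumford's construction from the 1-motive
$$M=[Y\xrightarrow{\,u_0+q^b\,}\tilde G]\quad\text{over }U.$$
The groups $G_R$ and $\tilde G_R$ have the same completion along $\operatorname{Spec}R_0$. There are isomorphisms $A_U[k]\cong M[k]$, compatible as $k$ varies. On $\tilde G[k]$ they agree with the embedding $\tilde G_R[k]\to G_R$ given by the completions.

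**(F3)** Mumford's construction is an equivalence of categories, compatible with base change and duality. In particular, let $K$ be a complete discretely valued field, and let $R\to\mathcal O_K$ satisfy $0<v(q_i)<\infty$ for all $i$. Then $\operatorname{End}(A_K)\cong\operatorname{End}(M_K)$, compatibly with the Rosati involutions and with the isomorphisms on torsion.

## 3. Adapted fans

For $u,v\in\operatorname{End}(Y)$, let $H_{u,v}$ be the space of symmetric forms $b$ satisfying $b(uy,x)=b(y,vx)$ for all $x,y$.

Call $\Sigma$ **$c$-adapted** if, for every cone $\sigma$ and all $u,v\in\operatorname{End}(Y_\sigma)$ with $\operatorname{tr}(vu)\le c$, the space $H_{u,v}$ either contains $\sigma$ or is disjoint from it.

Refinements of a $c$-adapted fan are $c$-adapted. If $H_{u,v}$ meets $\sigma$, then $v$ is the adjoint of $u$ for a positive definite form. So $\operatorname{tr}(vu)>0$ unless $u=v=0$, and every fan is $0$-adapted.

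**Lemma 3.1.** *Every fan has a smooth $c$-adapted refinement.*

*Proof.* We first show that, for a given $\sigma$, only finitely many pairs $(u,v)$ with $\operatorname{tr}(vu)\le c$ satisfy $H_{u,v}\cap\sigma\ne\emptyset$.

Take $b$ in this intersection. The endomorphism $w(y_1,y_2)=(uy_2,-vy_1)$ of $Y^2$ is skew-adjoint for $b'=b\oplus b$. Hence
$$(1+w)^*b'=(1-w)^*b'.$$
The eigenvalues of $vu$ are nonnegative with sum at most $c$, so
$$1\le\det(1\pm w)=\det(1+vu)\le\exp(c).$$
We can therefore write $1\pm w=a_\pm\gamma_\pm$, with $\gamma_\pm\in\mathrm{GL}(Y^2)$ and $a_\pm$ in a fixed finite set.

The element $\gamma_+\gamma_-^{-1}$ pulls $a_+^*b'$ back to $a_-^*b'$. Both forms are positive definite and lie in a fixed rational polyhedral cone of semidefinite forms. By reduction theory [AMRT, II.4], only finitely many elements of $\mathrm{GL}(Y^2)$ carry a positive definite point of such a cone into the cone. So $(1+w)(1-w)^{-1}$ lies in a finite set. This matrix determines $w$, which proves the finiteness.

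Now replace the fan by its barycentric subdivision. Distinct rays of a cone then lie in distinct $\mathrm{GL}_g(\mathbb Z)$-orbits. So every rational linear function on one cone extends to an invariant function that is linear on each cone: give it the value zero on all other orbits of rays.

For each of the finitely many orbits of cones, extend in this way the equations of the finitely many relevant spaces $H_{u,v}$. Subdivide according to the signs of the resulting functions. This gives a $c$-adapted fan, which has a smooth refinement [FC, IV.2]. ∎

From now on $\Sigma$ is smooth and $c$-adapted. Fix a multiple $N$ of $n$ with $N^2>4c$.

## 4. Endomorphisms near the boundary

The next lemma is Drinfeld's proof of the Serre–Tate theorem, written for 1-motives; compare [BM]. It includes abelian schemes as the case $Y=T=0$.

**Lemma 4.1.** *Let $M=[Y\xrightarrow{u}\tilde G]$ be a 1-motive over a scheme $Z$.*

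1. *An endomorphism that kills $M[k]$ is divisible by $k$.*
2. *Suppose $Z$ is local Artinian, with residue field $K$ of characteristic $p$. An endomorphism $\bar f$ of $M_K$ lifts to $M$ if and only if $\bar f[p^\infty]$ lifts to $M[p^\infty]$. Both lifts are unique.*

*Proof.* (1) Let $F=(F_Y,F_G)$ kill $M[k]$. It kills $\tilde G[k]$ and $Y/kY$, so $F_G=kf_G$ and $F_Y=kf_Y$. Given $y$, choose $\xi$ fppf locally with $k\xi=u(y)$. In $M[k]$ we have
$$0=F(y,\xi)=(kf_Yy,\ f_Gu(y))=(0,\ f_Gu(y)-u(f_Yy)).$$
So $(f_Y,f_G)$ is an endomorphism of $M$.

(2) Write $Z=\operatorname{Spec}\Lambda$, with maximal ideal $\mathfrak m$. By [Ka, §1.1], some power $k$ of $p$ kills the kernel of $\tilde G(\Lambda')\to\tilde G(\Lambda'/\mathfrak m\Lambda')$ for every $\Lambda$-algebra $\Lambda'$. The same holds for $M[p^\infty]$. Since these groups are $p$-divisible, lifts are unique.

Define $F_G(\xi)$ to be $k$ times any lift of $\bar f_G(\bar\xi)$. Then $F=(k\bar f_Y,F_G)$ is an endomorphism of $M$ lifting $k\bar f$. If $\varphi$ lifts $\bar f[p^\infty]$, uniqueness gives $F[p^\infty]=k\varphi$. Thus $F$ kills $M[k]$, and $F/k$ lifts $\bar f$. The converse is clear. ∎

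Fix a chart. Let $f=(f_Y,f_G)$ be an endomorphism of a base change of $M_0$ or of $M$. It induces an endomorphism $f_B$ of $B$. It also induces an endomorphism of $T$, which is the transpose of some $f_X\in\operatorname{End}(Y)$. Put
$$\|f\|^2=\|f_B\|^2+2\operatorname{tr}(f_Xf_Y).$$

Call $f$ **compatible** if $b_i(f_Yy,x)=b_i(y,f_Xx)$ for all $i,x,y$. In that case
$$f_G\circ z^b=z^b\circ f_Y\quad\text{for all }z.\tag{2}$$
So over any $U$-scheme, $M$ and $M_0$ have the same compatible endomorphisms.

Over a connected base, $\|f\|^2$ is an integral positive definite quadratic form on the compatible endomorphisms. Indeed, $\|f\|=0$ forces $f_Y=f_X=0$ and $f_B=0$. Then $f_G$ comes from $\operatorname{Hom}(B,T)=0$.

Let $E_0$ be the functor on $R_0$-schemes of $m$-tuples of compatible endomorphisms of $M_0$ with $\|f_j\|^2\le c$. For the moment take $\mathcal E=\mathcal E(g,1,m,c)$.

**Lemma 4.2.** *The functor $E_0$ is a finite $R_0$-scheme. For $k^2>4c$, the maps*
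$$E_0\to\underline{\operatorname{End}}(M_0[k])^m,\qquad \mathcal E\to\underline{\operatorname{End}}(A[k])^m$$
*are closed immersions.*

*Proof.* There are finitely many possibilities for $(f_Y,f_X)$, and $f_B$ ranges over a finite $R_0$-scheme. These data determine $f_G$. Its existence is an equality of extension classes, which is a closed condition. The equation $f_Gu_0=u_0f_Y$ is closed too. Hence $E_0$ is finite.

Suppose two endomorphisms of norm at most $\sqrt c$ agree on $k$-torsion. By Lemma 4.1 their difference is $kf$, with $\|f\|\le2\sqrt c/k<1$. So $f=0$. Both maps are therefore proper monomorphisms. ∎

**Proposition 4.3.** *There is an isomorphism of $U$-schemes*
$$\mathcal E\times_{\mathcal A_g}U\cong E_0\times_{R_0}U$$
*under which the universal endomorphisms agree on $A_U[k]\cong M[k]$ for every $k$.*

*Proof.* For $r=0$ there is nothing to prove, so assume $r\ge1$. Let $k$ be a multiple of $N$. By (2) and the argument of Lemma 4.2, both sides are closed subschemes of the affine scheme
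$$\mathcal H=\underline{\operatorname{End}}(M[k])^m.$$
Let $I$ be the ideal of $\mathcal E_U$ and $J$ the ideal of $E_{0,U}$. It suffices to show $I=J$. The resulting isomorphism does not depend on $k$, since it is determined on $N$-torsion.

*Step 1: the supports agree.* The scheme $U$ is Jacobson, because $q_1\cdots q_r$ lies in the Jacobson radical of the noetherian ring $R$.

Let $\mathfrak p$ be a closed point of $U$. Since $(R/\mathfrak p)[1/q]$ is a field, $R/\mathfrak p$ is semilocal of dimension one. It is also a complete domain, so it is local. Its residue field is a quotient of $R_0$, hence finite. So every finite extension $K$ of the residue field of $\mathfrak p$ is a local field to which (F3) applies.

Let $f\in\operatorname{End}(M_K)$. The map $f_G$ extends over $\mathcal O_K$ [FC, I.2.7], so it acts on
$$\tilde G(K)/\tilde G(\mathcal O_K)=\operatorname{Hom}(Y,\mathbb Z).$$
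In this group the period of $y$ is $b(y,\cdot)$, where $b=\sum v(q_i)b_i\in\sigma$. Hence $b\in H_{f_Y,f_X}$.

The Rosati involution exchanges $f_Y$ and $f_X$ and sends $f_B$ to $f_B^\dagger$. Computing traces on the three graded pieces of the Tate module shows that (F3) preserves norms. If $\|f\|^2\le c$, then $\operatorname{tr}(f_Xf_Y)\le c$. Since $\Sigma$ is $c$-adapted, $f$ is then compatible.

So the two subschemes have the same $K$-points for all such $K$. They are finite over $U$, so they have the same closed points, and hence the same support.

*Step 2: closed points of characteristic $p$.* Let $Z$ be a local Artinian $U$-scheme whose residue field is a field $K$ as above, of characteristic $p$.

The $p$-divisible groups of $A_Z$ and $M_Z$ are identified. By Lemma 4.1, an endomorphism of $A_K$ lifts to $A_Z$ exactly when the corresponding endomorphism of $M_K$ lifts to $M_Z$. The two lifts agree on $p$-power torsion by uniqueness, and on prime-to-$p$ torsion by étaleness. Norms and compatibility can be checked over $K$.

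Thus the two subschemes have the same $Z$-points. It follows that $I=J$ in the local ring of $\mathcal H$ at every closed point of positive characteristic of their support.

*Step 3: $J\subset I$.* The stack $\mathcal E_{\mathbb Q}$ is smooth. To see this, take a complex point, with Hodge decomposition $F\oplus\overline F$. Its infinitesimal deformations are the Lagrangian lifts of $F$ that are stable under the $f_j$. These are the graphs of the symmetric maps $F\to\overline F$ commuting with the $f_j$. The conditions are linear, so deformations are unobstructed.

Since $U\to\mathcal A_g$ is regular, $\mathcal E_U\otimes\mathbb Q$ is reduced. By Step 1, $J$ therefore vanishes in the local rings of $\mathcal E_U$ at points of characteristic zero. By Step 2, it vanishes at all the other closed points.

*Step 4: $I\subset J$.* Write $E_0=\operatorname{Spec}\Lambda$, so that $E_{0,U}=\operatorname{Spec}\Lambda[[q]][1/q]$. By Step 2, the image of $I$ in this ring vanishes modulo every positive integer $a$.

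The ring $\Lambda$ is of finite type over ℤ, so each nonzero element survives in some finite quotient. Hence $\bigcap_a a\Lambda=0$. Comparing coefficients of Laurent series shows that the image of $I$ is zero. ∎

If $\Lambda$ is noetherian with connected spectrum, then $\operatorname{Spec}\Lambda[[q]][1/q]$ is connected. Indeed, its irreducible components correspond to those of $\operatorname{Spec}\Lambda$. If two of the latter contain a prime $\mathfrak p$, the corresponding components contain $\mathfrak p[[q]]$.

So Proposition 4.3 also holds for any open and closed substack $\mathcal E$, with $E_0$ replaced by an open and closed subscheme. We return to that generality.

## 5. Proof of (A) for $d=1$

Let $\mathcal X\to X$ be the stack obtained by extracting an $N$-th root of each étale local boundary branch [BV]. It is regular and proper, with finite diagonal, and $\mathcal X\to X$ is an isomorphism over $\mathcal A_g$. On a chart,
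$$\mathcal X_R=[\operatorname{Spec}R'/\mu],\qquad R'=R_0[[t]],\quad t_i^N=q_i,\quad \mu=\mu_N^r.$$
The schemes $\operatorname{Spec}R'$ form an fpqc cover of $\mathcal X$.

Over $U'=\operatorname{Spec}R'[1/t]$ there is an isomorphism
$$\theta_t:M_0[N]\to M[N],\qquad (y,\xi)\mapsto(y,\xi+t^b(y)).$$
For $\zeta\in\mu$ it satisfies
$$\theta_{\zeta t}=\theta_t\circ\rho(\zeta),\qquad\text{where }\rho(\zeta)(y,\xi)=(y,\xi+\zeta^b(y)).\tag{3}$$
The action $\rho$ of $\mu$ on $M_0[N]$ is defined over $R_0$.

**Lemma 5.1.** *The group $A[N]$ extends to a finite locally free group $\mathcal G$ on $\mathcal X$, and $\theta_t$ extends to an isomorphism $M_0[N]_{R'}\cong\mathcal G_{R'}$. The Weil pairing extends to $\mathcal G[n]$. On each chart it comes from a $\rho$-invariant pairing $e_0$ on $M_0[n]$ over $R_0$.*

*Proof.* Normalize $\mathcal X[1/N]$ in $A[N]$. This commutes with the regular base changes to $R'[1/N]$, where the result is the étale group $M_0[N]$. So the normalization is a finite étale group. Gluing, we obtain a finite locally free group over $\mathcal V=\mathcal A_g\cup\mathcal X[1/N]$.

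Push its algebra forward along $\mathcal V\hookrightarrow\mathcal X$. The complement of $\mathcal V$ has codimension at least two in the regular scheme $\operatorname{Spec}R'$. By flat base change and Hartogs' theorem, the pushforward pulls back to the algebra of $M_0[N]_{R'}$. So it is finite locally free, and the Hopf algebra structure extends.

Through $\theta_t$, the Weil pairing is a $U'$-point of the affine $R_0$-scheme $\underline{\operatorname{Hom}}(M_0[n],M_0[n]^D)$, where $D$ denotes Cartier duality. This scheme has finite generic fibre. So the coordinates of the point are elements of $R'[1/t]$ that are algebraic over the characteristic zero field $\operatorname{Frac}R_0$. They are killed by every $t_i\,\partial/\partial t_i$, and therefore lie in $R_0$.

This defines $e_0$. It also shows that the pairing extends on an fpqc cover, hence on $\mathcal X$. Invariance follows from (3), because the Weil pairing is defined over $U$. ∎

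Define $\overline{\mathcal E}$ to be the **scheme-theoretic closure** of $\mathcal E$ in $\underline{\operatorname{End}}_{\mathcal X}(\mathcal G)^m$.

Scheme-theoretic closure commutes with flat base change. By (2), compatible endomorphisms commute with $\theta_t$. So Proposition 4.3 identifies $\mathcal E_{U'}$ with the subscheme $E_0\times_{R_0}U'$ of $\underline{\operatorname{End}}(M_0[N])^m_{U'}$. Since $t_1\cdots t_r$ is a nonzerodivisor in $\mathcal O(E_0)[[t]]$, Lemma 4.2 gives
$$\overline{\mathcal E}_{R'}=E_0\times_{R_0}\operatorname{Spec}R'.\tag{4}$$
In particular $\overline{\mathcal E}\to\mathcal X$ is finite. By (2), $\mu$ acts trivially on the factor $E_0$.

**Lemma 5.2.** *Each universal endomorphism $f$ extends to $G$ over $\overline{\mathcal E}$. On a chart, it acts on $\operatorname{Lie}G=\operatorname{Lie}\tilde G$ as the corresponding endomorphism $f_G$ does.*

*Proof.* Let $\Gamma\subset G\times_{\overline{\mathcal E}}G$ be the scheme-theoretic closure of the graph of $f$. We must show that the first projection $\Gamma\to G$ is an isomorphism. We may work over $Z=\overline{\mathcal E}_{R'}$.

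Let $\Omega\subset G_Z$ be the largest open subset over which the projection is an isomorphism. Flat base change and descent give the following criterion:

> If $\iota:W\to G_Z$ is flat and $f\circ\iota$ extends from $W[1/t]$ to a $Z$-morphism $W\to G_Z$, then $\iota(W)\subset\Omega$.

Let $z$ be a closed point of $Z$. It lies on $t_1=\dots=t_r=0$ and has some residue characteristic $p>0$. By (F2), $G_Z$ and $\tilde G_Z$ have the same completed local ring $O$ at the origin above $z$. Let $\iota:\operatorname{Spec}O\to G_Z$ be the natural map.

Let $O_a$ be the quotient of $O$ that defines the kernel of $p^a$ in this formal group. It is finite flat over $\widehat{\mathcal O}_{Z,z}$. By Krull's intersection theorem, $O\to\prod_aO_a$ is injective. By flatness, $O[1/t]\to\prod_aO_a[1/t]$ is injective as well.

By Proposition 4.3 and (F2), the maps $f\circ\iota$ and $\iota\circ f_G$ agree on every $\operatorname{Spec}O_a[1/t]$. Their equalizer is a closed subscheme, so they agree on $\operatorname{Spec}O[1/t]$. The criterion now shows that $\Omega$ contains the zero section.

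The fibres of $G$ are smooth and geometrically connected, so addition $\Omega\times_Z\Omega\to G_Z$ is flat and surjective. Its composite with $f$ extends, by the formula $f(\xi+\xi')=f(\xi)+f(\xi')$. Hence $\Omega=G_Z$.

The extension is a homomorphism by schematic density. It agrees with $f_G$ on each $O$, and hence on the Lie algebra. ∎

Now define
$$\mathcal S^{\rm root}=\mathcal L\big(\mathcal G[n],e,\operatorname{Lie}G,(f_j)\big)\longrightarrow\overline{\mathcal E}.$$
It is representable, separated and of finite type over $\mathcal X$, and it is proper if $\mathcal L$ is. Its restriction to $\mathcal A_g$ is $\mathcal S$, and it carries the required extensions.

By (4) and Lemmas 5.1 and 5.2, the datum over $\overline{\mathcal E}_{R'}$ is the pullback of the datum
$$\Delta_0=\big(M_0[n],e_0,\operatorname{Lie}\tilde G,(f_j)\big)\quad\text{over }E_0.$$
By (3), descent along $\mu$ is given by the action $\rho$ on $\Delta_0$, which is trivial on the Lie algebra. This proves (1) with $L_0=\mathcal L(\Delta_0)$. Here $\zeta$ acts by $\rho(\zeta)^{-1}$ on $L_0$ and by $t\mapsto\zeta t$ on the second factor.

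The ring $R_0[[t]]/(t_1\cdots t_r)$ is flat over $R_0$. So $t_1\cdots t_r$ remains a nonzerodivisor after every base change of $R_0$. This gives the density statements.

Finally, consider the morphisms
$$\mathcal S^{\rm root}\longleftarrow\mathcal S^{\rm root}_R\longrightarrow[L_0/\mu].$$
Both are regular, because $\operatorname{Spec}R\to X$ and $R_0\to R_0[[t]]$ are. The second remains surjective on the open part $\mathcal S_R$.

The properties listed in (A) ascend along regular morphisms and descend along surjective regular ones. They therefore pass from $\mathcal S$ to $\mathcal S_R$, then to $[L_0/\mu]$, then to $\mathcal S^{\rm root}_R$. Since the charts cover $X$, they pass to $\mathcal S^{\rm root}$. This proves (A). ∎

## 6. Proof of (B) and (C) for $d=1$

Assume $\mathcal L$ is standard. Étale locally on $X$, the stack $\mathcal S^{\rm root}$ is the quotient stack of a quasi-projective scheme by a group $\mu_N^r$. The corresponding scheme quotients commute with flat base change, so they glue to the relative coarse space $\mathcal S^{\rm tor}\to X$. This morphism is representable, and it is proper if $\mathcal L$ is. Over $\mathcal A_g$ it is $\mathcal S$.

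### 6.1. Toric charts

**Lemma 6.1.** *The scheme $L_0$ is a finite disjoint union of $\mu$-stable open and closed subschemes $L$. On each of them, the stabilizer group scheme is $\mu'\times L$ for a fixed diagonalizable subgroup $\mu'\subset\mu$.*

*Proof.* Since $\mu$ is commutative, it suffices to show that the stabilizer has this form Zariski locally. The action is trivial on level problems of kinds 2 and 3. Consider a pair $(H,s)$ of kind 1 over a scheme $Z$, viewed inside $M_0[N]$.

Each fibre of $H\to Y/NY$ is open and closed in $H$, so it is finite locally free over $Z$. The image $Y_1\subset Y/NY$ of $H$ is therefore locally constant. For the same reason, the image $Y_2$ of
$$(M_0[N]/H)^D\to T[N]^D=Y/NY$$
is locally constant. The subgroup $H\cap T[N]$ is the annihilator of $Y_2$.

The map $\rho(\zeta)-1$ is the composite
$$M_0[N]\to Y/NY\xrightarrow{\ \zeta^b\ }T[N]\to M_0[N].$$
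So $\zeta$ preserves $H$ if and only if $\zeta^b(y)(x)=1$ for all $y\in Y_1$ and $x\in Y_2$.

The image of $s$ in $(Y/NY)/Y_1$ is locally constant; let $y_s$ be a lift of it. An element $\zeta$ that preserves $H$ fixes $s$ if and only if $\zeta^b(y_s)(x)=1$ for all $x\in Y_2$.

Thus the stabilizer of $(H,s)$ is locally cut out by fixed characters of $\mu$. The same follows for finite products of the three kinds.

Under an unramified separated equivariant morphism, the stabilizer of a point is open and closed in the stabilizer of its image. It is then a finite flat subgroup of a diagonalizable group. By Cartier duality it is locally of the required form. ∎

Fix one such $L$. Put
$$Q^{\rm gp}=\{a\in\mathbb Z^r:\zeta^a=1\text{ on }\mu'\},\qquad Q=Q^{\rm gp}\cap\mathbb N^r.$$
The lattice $Q^{\rm gp}$ contains $N\mathbb Z^r$, so it is generated by $Q$.

The group $\mu/\mu'$ acts freely on $L$, so $L\to C:=L/\mu$ is a torsor under it. Its algebra is a direct sum of line bundles $\mathcal F_a$ on $C$, indexed by $a\in Q^{\rm gp}/N\mathbb Z^r$. Multiplication gives isomorphisms $\mathcal F_a\otimes\mathcal F_{a'}\cong\mathcal F_{a+a'}$. Therefore
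$$(L\times\mathbb A^r)/\mu=\underline{\operatorname{Spec}}_C\bigoplus_{a\in Q}\mathcal F_{-a}\,t^a.\tag{5}$$
This is the toric embedding, defined by $Q$, of a torsor under the torus with character group $Q^{\rm gp}$. Zariski locally on $C$ it is $C\times\operatorname{Spec}\mathbb Z[Q]$.

Let $\overline\Xi$ be the disjoint union of the schemes (5). Since $R_0[[t]]=R_0[t]\otimes_{R_0[q]}R$, formula (1) gives
$$\mathcal S^{\rm tor}_R=\overline\Xi\times_{R_0[q]}\operatorname{Spec}R.\tag{6}$$

### 6.2. Étale local structure

Étale locally on $X$, number the boundary branches. Let $D_i$ be the pullback to $\mathcal S^{\rm root}$ of the $N$-th root of the $i$-th branch. By (1), the $D_i$ are Cartier divisors, and the equations of those through a given point form a regular sequence. Put $D_a=\sum a_iD_i$.

Let $\mathcal N\subset\mathcal O_{\mathcal S^{\rm tor}}$ be the étale sheaf of functions whose divisor on $\mathcal S^{\rm root}$ is locally $D_a$ for some $a\in\mathbb N^r$. It does not depend on the numbering, so it is a log structure on $\mathcal S^{\rm tor}$.

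Let $y$ be a geometric point lying exactly on the branches indexed by $I$. Let $\mu_y\subset\mu_N^I$ be the inertia group of $\mathcal S^{\rm root}$ over $X$ at $y$. Taking $\mu$-invariants is exact. So $\mathcal O(D_a)$ is trivial over an étale neighbourhood of $y$ in $\mathcal S^{\rm tor}$ exactly when $\mu_y$ acts trivially on its fibre. Hence
$$\mathcal N_y/\mathcal O_y^\times=\{a\in\mathbb N^I:\zeta^a=1\text{ on }\mu_y\}.\tag{7}$$

Now let $y$ have values in some $\overline{\mathbb F}_p$. Neighbourhoods of such points cover $\mathcal S^{\rm tor}$. By (F1), $y$ lifts to the locus $q_1=\dots=q_r=0$ of some chart, above some piece $L$. There (7) equals $Q$.

Trivializing the bundles $\mathcal O(D_a)$ for a basis of $Q^{\rm gp}$ gives, on an étale neighbourhood of $y$, a homomorphism
$$\beta:Q\to\mathcal N,\qquad \operatorname{div}\beta(a)=D_a.$$

*After shrinking, $\beta$ is a chart for $\mathcal N$.* Let $y'$ be a generization of $y$ lying exactly on the branches $I$. By flatness it lifts to the same piece of the chart, so $\mu_{y'}=\mu'\cap\mu_N^I$. This equality is a constructible condition on $y'$. It therefore holds on a neighbourhood of $y$.

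At such a point, (7) is
$$\mathbb N^I\cap\operatorname{pr}_I(Q^{\rm gp})=\operatorname{pr}_I(Q),$$
where we used $N\mathbb Z^r\subset Q^{\rm gp}$. This is the quotient of $Q$ by the face of elements that are invertible at $y'$, as required.

*The product structure.* Let $O$ be the strict local ring of $\mathcal S^{\rm tor}$ at $y$. By (5), (6) and (F1),
$$\widehat O\cong\widehat{\mathcal O}^{\,\rm sh}_{C,y}[[Q]].$$
Under this isomorphism each $\beta(a)$ is a unit times the monomial indexed by $a$.

By Artin approximation [Ar], there is a map $\pi$ from an étale neighbourhood of $y$ to $C$ that agrees with $\operatorname{Spec}\widehat O\to C$ modulo $\mathfrak m_y^2$. The pair $(\pi,\beta)$ induces a homomorphism
$$\widehat{\mathcal O}^{\,\rm sh}_{C,y}[[Q]]\to\widehat O.$$
It is surjective on residue fields and cotangent spaces, hence surjective. Its source and target are isomorphic noetherian rings, so it is bijective.

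Thus $(\pi,\beta)$ is a morphism to $C\times\operatorname{Spec}\mathbb Z[Q]$ that is étale at $y$. The preimage of the torus is $\mathcal S$. This proves (B).

### 6.3. Removing the toric singularities

The lattice cones dual to the monoids (7) fall into finitely many isomorphism classes. We choose smooth subdivisions of them that are compatible with faces and with isomorphisms.

First subdivide barycentrically. Label each ray by the dimension of the face whose barycentre it is. The resulting labelled cones have no nontrivial automorphisms, and distinct faces of one cone have distinct sets of labels. Identifying isomorphic labelled lattice cones therefore gives a finite conical complex. This complex has a smooth subdivision [KKMS, II.2], which we pull back.

The corresponding toric modifications, pulled back along the charts $\beta$, glue to a log modification $\mathcal S^{\rm nc}\to\mathcal S^{\rm tor}$ [Kat, §9]. It is proper and representable, and it is an isomorphism over $\mathcal S$. By (B), $\mathcal S^{\rm nc}$ is étale locally the product of $C$ with a smooth toric scheme.

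So $\mathcal S^{\rm nc}$ has an étale cover by schemes $W$ étale over $C\times\mathbb A^r$, in which $\mathcal S$ is the preimage of $C\times\mathbb G_m^r$. Both $W$ and $W\cap\mathcal S$ are smooth over $C$, and they have the same image. Every smooth-local property therefore passes from $\mathcal S$ to $\mathcal S^{\rm nc}$. This proves (C). ∎

## 7. Arbitrary polarizations

We use Zarhin's trick [Za], retaining enough endomorphisms to recover the original object.

**Lemma 7.1.** *The stack $\mathcal E(g,d,m,c)$ is isomorphic to an open and closed substack of $\mathcal E(8g,1,m+17,c')$ for some $c'$. The original polarized abelian scheme is the image of one of the universal endomorphisms, which is an idempotent.*

*Proof.* Put $\delta=d^2$ and $\lambda'=\delta\lambda^{-1}:A^t\to A$. By the four-square theorem, there is $\alpha\in M_4(\mathbb Z)$ with $\alpha\alpha^{\mathsf T}=\alpha^{\mathsf T}\alpha=\delta-1$.

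Let $A^\sharp=A^4\times(A^t)^4$. Define symmetric homomorphisms from $A^\sharp$ to its dual $(A^t)^4\times A^4$ by
$$\nu=\begin{pmatrix}\lambda&\alpha\\ \alpha^{\mathsf T}&\lambda'\end{pmatrix},\qquad \eta=\begin{pmatrix}0&1\\1&0\end{pmatrix}.$$
The map $\nu$ has inverse
$$\begin{pmatrix}\lambda'&-\alpha\\-\alpha^{\mathsf T}&\lambda\end{pmatrix}.$$
Its pullback along the isogeny $\operatorname{diag}(1,\lambda):A^8\to A^\sharp$ is $\lambda$ tensored with the positive definite matrix
$$\begin{pmatrix}1&\alpha\\ \alpha^{\mathsf T}&\delta\end{pmatrix}.$$
So $\nu$ is a principal polarization.

Equip $A^\sharp$ with the following endomorphisms:

- the automorphism $\psi=\nu^{-1}\eta$;
- the sixteen matrix units $\epsilon_{kl}$ of $A^4$, extended by zero;
- the $f_j$ on the first factor $A$, extended by zero.

Under the isogeny from $A^8$, these become fixed rational matrices tensored with $1$ or with $f_j$. Their squared norms are therefore bounded by some $c'$.

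Conversely, take any object $(A^\sharp,\nu,\psi,(\epsilon_{kl}),(f_j))$ of $\mathcal E(8g,1,m+17,c')$. Put $\eta=\nu\psi$ and $\epsilon=\sum_k\epsilon_{kk}$. Impose the conditions that $\eta$ is a symmetric isomorphism, that the $\epsilon_{kl}$ satisfy the matrix unit relations, and that
$$\epsilon^t\eta+\eta\epsilon=\eta.$$
Set $A=\epsilon_{11}A^\sharp$. Then $\epsilon A^\sharp=A^4$, and $\eta$ identifies $(1-\epsilon)A^\sharp$ with its dual. So canonically $A^\sharp=A^4\times(A^t)^4$, with $\eta$ as displayed above.

Let $\lambda$ be the restriction of $\nu$ to $A$. Impose further that $\deg\lambda=d^2$, that $\nu$ has the displayed form, and that $f_j=\epsilon_{11}f_j\epsilon_{11}$ with squared norm at most $c$ on $A$.

Each condition is either an equality of homomorphisms of abelian schemes or a condition on a locally constant number. So each is open and closed. On the resulting substack the two constructions are mutually inverse. ∎

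The datum of $A$ is the direct summand of the datum of $A^\sharp$ cut out by $\epsilon_{11}$. So a level problem for $A$ defines one for $A^\sharp$: restrict to the closed locus where $\epsilon_{11}$ is idempotent, and apply $\mathcal L$ to its image, with the endomorphisms $\epsilon_{11}f_j\epsilon_{11}$.

This operation preserves properness. It also preserves standardness, because lying in the image of $\epsilon_{11}$ is a closed condition on subgroups, sections and subbundles.

Every PEL stack is therefore a PEL stack with $d=1$. Sections 2–6 apply to it for every smooth $c'$-adapted fan in genus $8g$. The extensions of $A$ and $A[n]$ are the direct factors cut out by $\epsilon_{11}$. This completes the proof of the theorem. ∎

## 8. Comparison with earlier constructions

**Normalized models.** Suppose $\mathcal L$ is standard and finite. Then $\mathcal S^{\rm tor}\to X$ is finite and $\mathcal S$ is dense in $\mathcal S^{\rm tor}$. So normalizing the flat closure of the generic fibre of $\mathcal S^{\rm tor}$ gives the normalization of $X$ in $\mathcal S_{\mathbb Q}$. This is the construction used in [Ma]. In this situation the normal compactification is recovered from ours.

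**Lower genus.** At parahoric level, Stroh also shows that the bases of the toric bundles are smooth over parahoric Siegel stacks of lower genus. That refinement fails at deeper level, already for $g=1$.

Take subgroups of order $p^2$, with $n=N=p^2$. At the cusp, $R_0=\mathbb Z$ and $M_0[p^2]=\mathbb Z/p^2\times\mu_{p^2}$. Sorting subgroups by the order of their image in $\mathbb Z/p^2$ gives
$$L_0=\operatorname{Spec}\mathbb Z\ \sqcup\ \mu_p\ \sqcup\ \mu_{p^2}.$$
The group $\mu=\mu_{p^2}$ acts trivially on the first two pieces and by translation on the third. By (6), the three pieces of $\mathcal S^{\rm tor}_R$ have rings
$$\mathbb Z[[q]],\qquad \big(\mathbb Z[x]/(x^p-1)\big)[[q]],\qquad \mathbb Z[[q^{1/p^2}]].$$
The middle ring is not normal, although the moduli stack in genus zero is $\operatorname{Spec}\mathbb Z$. So this chart does not occur in any normalized model, and it is not smooth over a stack of lower genus. Part (C) compares the boundary with the interior instead, and that comparison holds at every standard level.
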